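# Growth Rates and a New Critical Dimension at the Black-Hole Black-String Merger

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caged black holes and non-uniform black strings are believed to meet at a singular solution modelled on the cone over $S^2\times S^{D-3}$. We study how the nearby solutions evolve in time and how the two branches join. For $5\le D\le 9$ we prove that solutions approaching the cone have arbitrarily many independent growing perturbations, whose rates are asymptotically at least $\frac12(\sqrt{11-D}-1)$ times the surface gravity. In $D=10$ an instability survives on the string side, and in $D=11$ it becomes exactly marginal. Assuming a non-degenerate singular solution, we then construct both branches for $D\ge10$. They form a cusp in $D=10$, as seen numerically, and join with no kink for $D\ge12$. Thus $D=11$ is a further critical dimension of the system.

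## 1. Introduction

**The merger.** With one compact dimension, General Relativity has two kinds of static black object: strings, which wind around the circle, and black holes, which do not. Kol proposed that the two branches merge through a topology change governed by a Ricci-flat double cone [1, 2]. He found that the Euclidean cone has tachyons below the critical dimension $D=10$, and he expected a kink in the phase diagram.

**What is known.** The conical picture has been confirmed numerically in $D=5,6$, where the branches spiral into the merger point [3, 4]. In $D=10$ Cardona and Figueras found a cusp instead [5]. Figueras, Murata and Reall found evidence for stable, strongly non-uniform strings in $D=12,13$, but none in $D=11$ [6]. The exponents of the cone account for the spiral. They do not decide whether there is a cusp, and they give no growth rates in real time.

**What is new.** We derive both kinds of information from the smooth geometries which resolve the tip of the cone, called "cores" below. With $\kappa$ the surface gravity, the results are:

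| $D$ | Instability localized at the pinch | Meeting of the branches |
|---|---|---|
| $5$ to $9$ | both phases, arbitrarily many, rate $\gtrsim\frac12(\sqrt{11-D}-1)\kappa$ | not treated here |
| $10$ | strings, rate independent of the waist size | cusp |
| $11$ | string core exactly marginal | leading term vanishes on the string side |
| $\ge12$ | no growing master field on either core | common tangent, no kink |

The instability theorem applies to any solutions which approach the cone (the string core, in $D=10$). The phase diagram theorem assumes that the singular solution exists and is non-degenerate. We do not prove this assumption.

**Outline.** Section 2 fixes the set-up. Section 3 analyzes the cores and states the two theorems, and section 4 proves them. Related work is discussed in section 5 and we summarize in section 6. Two technical derivations are given in appendices.

## 2. Set-up and formulation of questions

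### 2.1 Background metric and phases

Put $n=D-3\ge2$. By a *solution* we mean a static vacuum metric

$$ds^2=-V^2dt^2+\bar g,\qquad \bar g=ds^2_{(r,z)}+R^2d\Omega_n^2 ,$$

with a regular horizon, asymptotic to $\mathbb R^{n+1,1}\times S^1_L$, and symmetric under $z\to-z$. Its Euclidean section, with time $\tau$ of period $\beta=2\pi/\kappa$, is invariant under $\mathcal G=O(2)\times O(n+1)\times\mathbb Z_2$. All tensors below are $\mathcal G$-invariant, except for their time dependence when we study evolution. The control parameter is $\mu=\beta/L$.

**Cone and cores.** The local models have the form

$$ds^2=d\rho^2+a(\rho)^2\gamma+b(\rho)^2d\Omega_n^2 . \tag{2.1}$$

Here $\gamma$ is the unit $S^2$, on which $O(2)\times \mathbb Z_2$ acts by polar rotations and reflections. In Lorentzian signature it becomes the static patch of $dS_2$,

$$\gamma=\operatorname{sech}^2x\,(-dt^2+dx^2),$$

with $t$ normalized so that $\kappa=1$. The cone $g_C$ has $a^2=\rho^2/(n+1)$ and $b^2=(n-1)\rho^2/(n+1)$.

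Böhm [7] proved that there are two smooth complete Ricci-flat metrics (2.1), each unique up to scale, and that for both of them $a'$ and $b'$ tend to their values on the cone.

- The *string core* $\mathbb R^3\times S^n$ has $a(0)=0$ and $b(0)=1$.
- The *hole core* $S^2\times\mathbb R^{n+1}$ has $a(0)=1$ and $b(0)=0$.

We call the sphere at $\rho=0$ the *bolt*. For the string it is the waist.

**Definition.** A sequence of solutions *approaches* one of these models if its Euclidean metrics converge to it after constant rescalings and $\mathcal G$-equivariant diffeomorphisms. The convergence is smooth on compact sets, with the tip of the cone excluded.

The merger picture of [1, 2] asserts that both branches approach the cone in this sense.

### 2.2 Issues

- Are the solutions near the merger dynamically unstable, and on what time scale?
- From which side in $\mu$ does each branch arrive at the merger?

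## 3. Qualitative features

### 3.1 How the cores approach the cone

The Einstein equations for (2.1) are

$$(aa'b^n)'=b^n,\qquad (a^2b^{n-1}b')'=(n-1)a^2b^{n-2},\qquad 2\frac{a''}a+n\frac{b''}b=0 . \tag{3.1}$$

In particular $a',b'>0$ for $\rho>0$. Let a dot denote $d/dy$, where $dy=d\rho/a$, and define

$$X=a',\qquad Z=\frac{ab'}b,\qquad u=X-Z,\qquad q=-aa''=X^2+nXZ-1 .$$

Then (3.1) gives

$$\dot X=-q,\qquad \dot Z=Zu+\tfrac2nq,\qquad \dot u=-Zu-\tfrac{n+2}nq,\qquad \dot q=nZ(Xu-q). \tag{3.2}$$

The cone is the fixed point $u=q=0$, $X=Z=(n+1)^{-1/2}$. It is a sink, so $u$ and $q$ decay exponentially in $y$ on both cores. Its perturbations behave as $\rho^{-\vartheta}$, where $\vartheta$ is a root of Kol's polynomial

$$p(\vartheta)=\vartheta^2-(n+1)\vartheta+2(n+1).$$

For $D\ge10$ the roots are real. The smaller one is

$$s=\tfrac12\Big(D-2-\sqrt{(D-2)(D-10)}\Big),\qquad 2<s\le4 .$$

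We measure the deviation from the cone by $\zeta=\log(\sqrt{n-1}\,a/b)$, which obeys $\dot\zeta=u$.

**Lemma 1.** *For $D\ge11$ one has $\zeta=A\rho^{-s}+o(\rho^{-s})$ at large $\rho$. For $D=10$ one has $\zeta=(A\log\rho+O(1))\rho^{-4}$. The signs are as follows.*

| Core | $A$ | $q$ for $\rho>0$ |
|---|---|---|
| hole, $D\ge10$ | $>0$ | $<0$ |
| string, $D=10$ | $>0$ | changes sign |
| string, $D=11$ | $=0$ | $>0$ |
| string, $D\ge12$ | $<0$ | $>0$ |

*Proof.* Where $u\ne0$, introduce the running exponent

$$\vartheta=-\frac{d\log|u|}{d\log b}=1+\frac{n+2}{n}\,\frac q{Zu}.$$

By (3.2) it satisfies the Riccati equation

$$\dot\vartheta=Z\,p(\vartheta)+\frac{u}{n+2}\,(n+4-2\vartheta)(n+1+\vartheta). \tag{3.3}$$

At $\vartheta=1$ the right side equals $(n+2)X>0$, so the inequality $\vartheta>1$ is preserved. Also, $u$ cannot reach zero while $\vartheta$ is bounded above.

*Hole core.* Near the bolt $u\to-\infty$ and $q\to-1/(n+1)$, so $\vartheta$ starts just above $1$. At $\vartheta=s$ the right side of (3.3) is negative, because $u<0$ and $2s<n+4$. Hence $1<\vartheta<s$ and $u,q<0$ everywhere.

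For $n\ge8$ the root $s$ is simple and attracting, and the second term of (3.3) is exponentially small. So $\vartheta\to s$ exponentially, and $ub^s$ has a negative limit. Integrating $\dot\zeta=u$ gives $A>0$.

For $n=7$ we have $p=(\vartheta-4)^2$, so $d=4-\vartheta$ is positive and tends to zero. Equation (3.3) gives $\dot d\ge-Zd^2$, so $d$ decays no faster than $1/y$. Therefore $(1/d)^{\displaystyle\cdot}=Z$ up to exponentially small terms, and $1/d=\log b+\text{const}+o(1)$. It follows that $|u|b^4$ grows as a non-zero multiple of $\log b$. Again $A>0$.

*String core.* At the bolt $y\to-\infty$, $u\to1$, $Z\to0$ and $q/Z\to n/2$. Thus $\vartheta\to\vartheta_0=(n+4)/2$, where

$$p(\vartheta_0)=\tfrac14(8-n)(n+2). \tag{3.4}$$

The difference $e=\vartheta-\vartheta_0$ obeys $\dot e=Zp(\vartheta_0)+ce$, with a coefficient $c(y)$ that tends to $-3$ at the bolt. Integrating from $y=-\infty$ shows that $e$ has the sign of $8-n$ as long as $u>0$.

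- If $n\ge9$, then $1<\vartheta<\vartheta_0$, so $u,q>0$ everywhere. The only root of $p$ in this interval is $s$. As above $\vartheta\to s$ exponentially, and now $A<0$.
- If $n=8$, then $\vartheta\equiv6$, which is the *larger* root of $p$. So $u,q>0$, $\zeta=O(\rho^{-6})$ and $A=0$.
- If $n=7$, then $\vartheta>11/2$ while $u>0$. If $u$ stayed positive, (3.3) would give $\dot\vartheta\ge\text{const}\cdot\vartheta^2$ at large $y$, and $\vartheta$ would blow up. So $u$ crosses zero, with $q>0$, and $\vartheta$ restarts from $-\infty$. From then on $u<0$ and $\vartheta<4$, by the barrier used for the hole. The same argument as for the hole gives $\vartheta\to4$ and $A>0$. In particular $q$ is eventually negative. ∎

We also need the full metric at large $\rho$. The mean curvature $H=(\log a^2b^n)'$ obeys $(n+2)H'=-H^2-2n\zeta'^2$. After a shift of $\rho$, the volume factor $a^2b^n$ therefore agrees with that of the cone up to a relative error $O(\rho^{-2s}\log^2\rho)$. So either core satisfies

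$$\hat g=g_C+\zeta\,\sigma+O(\rho^{-2s}\log^2\rho),\qquad \sigma=\tfrac{2}{n+2}\big(n\,a^2\gamma-2b^2d\Omega_n^2\big)\big|_{\rm cone}. \tag{3.5}$$

### 3.2 Tachyons in real time

On any of the three models consider the perturbation

$$ds^2=(1-2n\Phi)\,d\rho^2+a^2(1+2\psi-2n\Phi)\,\gamma+b^2(1+2\Phi)\,d\Omega_n^2,\qquad \Phi=-\frac{b\,\partial_\rho\psi}{n(n+1)\,b'} . \tag{3.6}$$

Appendix A shows that the linearized Einstein equations reduce to one master equation,

$$(\Box_\gamma+2-\mathcal O)\,\psi=0,\qquad \mathcal O=-\frac1w\,\partial_y\,w\,\partial_y,\qquad w=\frac{a\,b^n}{Z^2}. \tag{3.7}$$

The operator $\mathcal O$ is non-negative for the product $\langle F,G\rangle=\int FG\,w\,dy$. A spectral value $E$ of $\mathcal O$ gives a field on $dS_2$ of mass squared $E-2$. If $E<2$, this field has the growing mode

$$e^{\nu t}\operatorname{sech}^\nu x,\qquad \nu(\nu+1)=2-E . \tag{3.8}$$

Let $E_0$ be the bottom of the spectrum.

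**Lemma 2.** *On the cone $E_0=(D-2)/4$. On the string core $E_0<2$ for $D=10$, and $E_0=2$ for $D=11$. On the string core for $D\ge11$, and on the hole core for $D\ge10$, one has $\mathcal O\ge2$.*

*Proof.* On the cone $w\propto e^{\sqrt{n+1}\,y}$, so $\mathcal O$ is conjugate to $-\partial_y^2+(n+1)/4$.

On a core, substitution of (3.2) gives

$$\mathcal O q=2q .$$

This solution is the static perturbation which rescales the core. If $q$ has no zero, then writing $F=qf$ and integrating by parts gives $\langle F,(\mathcal O-2)F\rangle=\int wq^2\dot f^2dy\ge0$ for compactly supported $F$. By Lemma 1 this covers the last claim.

On the string core in $D=10$, set $q$ to zero beyond its first zero. Near the bolt $w\sim e^{-3y}$ and $q\sim e^{2y}$, so the truncated function is normalizable and has Rayleigh quotient $2$. It has a corner, so it is not an eigenfunction. Hence $E_0<2$.

On the string core in $D=11$, the identity $\vartheta\equiv6$ reads $q=4Zu$, that is, $X+2Z=1$. Equations (3.2) then integrate to

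$$Z=\tfrac16(1+\tanh y),\qquad w\propto\cosh^3y,\qquad q=\tfrac13\operatorname{sech}^2y .$$

So $q$ is a normalizable eigenfunction with eigenvalue exactly $2$. ∎

Inserting $E_0$ in (3.8) defines the rates

$$\boxed{\ \nu_D=\frac{\sqrt{11-D}-1}{2}\quad(5\le D\le9),\qquad \nu_{10}=\frac{\sqrt{9-4E_0}-1}{2}>0\ } \tag{3.9}$$

where the second formula uses the ten-dimensional string core. For $D=5,\dots,9$ the values are approximately $0.72,\ 0.62,\ 0.5,\ 0.37,\ 0.21$.

### 3.3 Instability and phase diagram

We now state what follows for the full Kaluza–Klein solutions. We measure a perturbation by its kinetic energy $I(t)$, which is gauge invariant and is defined in subsection 4.1.

**Theorem 1.**

*(a) Let $5\le D\le9$, and let a sequence of solutions approach the cone. Fix $0<\nu<\nu_D$ and an integer $N$. Then all but finitely many of the solutions admit an $N$-dimensional space of linearized initial data, compactly supported outside the horizon, whose non-zero members satisfy*

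$$I(t)\ \ge\ I(0)\cosh^2(\nu\kappa t),\qquad I(0)>0 .$$

*(b) In $D=10$ the same holds with $N=1$ and any $0<\nu<\nu_{10}$, for a sequence which approaches the string core.*

These data change neither the mass nor the horizon area. The rates do not diverge as the pinch shrinks, because the redshift at the pinch compensates for its small size.

**The singular solution.** Let $D\ge10$. A *critical solution* $g_*$ is a Euclidean Ricci-flat metric with the following properties.

- It is smooth and complete apart from one conical point, where $g_*=g_C+O(\rho^{\lambda})$ for some $\lambda>0$.
- It has one end, in which it tends to flat $\mathbb R^{n+1}\times S^1_\beta\times S^1_L$ at the rate $r^{1-n}$.

All estimates include derivatives, taken scale-invariantly near the tip.

Put $j_\infty=2\chi\,g_{\tau\tau}d\tau^2$, where $\chi$ is a cutoff equal to $1$ near infinity. A *Jacobi field* is a solution $j$ of the linearized vacuum equations on $g_*$ with $j=O(\rho^{-s})$ at the tip and $j=m\,j_\infty+O(r^{-3})$ at infinity. The constant $m=m(j)$ equals $\delta\mu/\mu$. The field is *pure gauge* if $j=\mathcal L_\xi g_*$, with $\xi=O(\rho^{1-s})$ at the tip and $\xi,\nabla\xi\to0$ at infinity.

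We call $g_*$ *non-degenerate* if two conditions hold.

- **(N1)** Every Jacobi field with $m=0$ is pure gauge.
- **(N2)** Every Jacobi field which is $O(\rho^\delta)$ for some $\delta>-s$ is pure gauge.

The first condition excludes a zero mode at fixed temperature. The second says that the singular solution is infinitesimally isolated among singular solutions.

**Theorem 2.** *Let $D\ge10$ and let $g_*$ be a non-degenerate critical solution. For each core there is a continuous family of smooth solutions $g_\epsilon$, defined for small $\epsilon>0$ and with the same $L$, such that $\epsilon^{-2}g_\epsilon$ tends to that core. Away from the tip,*

$$g_\epsilon=g_*+A\,\alpha_\epsilon\,J+o(\alpha_\epsilon),\qquad \alpha_\epsilon=\begin{cases}\epsilon^4\log(1/\epsilon),&D=10,\\ \epsilon^{s},&D\ge11.\end{cases} \tag{3.10}$$

*Here $A$ is the constant of Lemma 1. The Jacobi field $J$ is the same for both families, and $m(J)\ne0$.*

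The parameter $\epsilon$ is asymptotically the radius of the bolt. In particular,

$$\boxed{\ \mu-\mu_*=\mu_*\,m(J)\,A\,\alpha_\epsilon+o(\alpha_\epsilon)\ }$$

The horizon area has an expansion of the same form, because $\kappa$ times the area is the flux of $\nabla V$ through a surface far from the tip. Both branches thus follow one tangent line in the temperature–entropy plane, and the signs in Lemma 1 fix their directions.

- For $D=10$ they leave $g_*$ in the *same* direction, forming a cusp.
- For $D\ge12$ they leave in *opposite* directions, and there is no kink.
- For $D=11$ the hole branch has $\mu-\mu_*\propto\epsilon^3$, while the string branch has $\mu-\mu_*=o(\epsilon^3)$.

The ratio of the two amplitudes depends only on $D$.

## 4. Obtaining solutions

### 4.1 Time evolution

This subsection proves Theorem 1. We normalize $t$ so that $\kappa=1$.

**A lower bound on growth.** We follow the variational method of Prabhu and Wald [8], in a form adapted to compactly supported data. Let $\eta$ and $k$ be the perturbations of $\bar g$ and of the extrinsic curvature. With the lapse and shift unperturbed,

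$$\partial_t\eta=2Vk,\qquad \partial_tk=-\mathcal A\eta,\qquad \nabla^i\pi_{ij}=0,\qquad \pi=k-(\operatorname{tr}k)\,\bar g .$$

Here $\mathcal A\eta$ is the variation of $V\,\mathrm{Ric}-\nabla\nabla V$ at fixed $V$. Signals take infinite $t$ to reach the horizon, so compactly supported data remain compactly supported. Define

$$K(k,k')=\int V\,(k\cdot k'-\operatorname{tr}k\operatorname{tr}k'),\qquad I(t)=K(k(t),k(t)).$$

We need two properties of $K$ on tensors obeying the momentum constraint.

*$K$ is gauge invariant and non-negative.* A change of slicing adds $k_f=\nabla\nabla f-f\,\mathrm{Ric}$ to $k$, and $k_f$ also obeys the constraint. Using $V\,\mathrm{Ric}=\nabla\nabla V$, we get

$$K(k,k_f)=\int\nabla_i\big[\pi^{ij}(V\nabla_jf-f\nabla_jV)\big],$$

which vanishes for compactly supported $k$. Now solve $\Delta f=-\operatorname{tr}k$, with $f=0$ on the horizon and at infinity. The same formula gives $K(k_f,k_f)=0$, since $V=f=0$ on the horizon and the flux decays at infinity. The tensor $k+k_f$ is traceless, so $K(k,k)=\int V|k+k_f|^2\ge0$.

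*The operator $Tk=2\mathcal A(Vk)$ is symmetric for $K$.* The momentum constraint implies that $\eta=Vk$ does not change the scalar curvature to first order. On such $\eta$, the tensor $\mathcal A\eta-(\operatorname{tr}\mathcal A\eta)\bar g$ is minus the Hessian of the functional $\int V\,\mathrm{Scal}(\bar g)$. A Hessian is symmetric.

Take $\eta(0)=0$ and $k(0)=k_0$, and suppose that $K(k_0,k_0)>0$ and

$$\omega^2:=-\frac{K(k_0,Tk_0)}{K(k_0,k_0)}>0 . \tag{4.1}$$

Since $\partial_t^2k=-Tk$, the quantity $K(\partial_tk,\partial_tk)+K(k,Tk)$ is conserved, and it equals $-\omega^2I(0)$. Hence

$$\partial_t^2I=4K(\partial_tk,\partial_tk)+2\omega^2I(0).$$

By the Cauchy–Schwarz inequality, $v=\log(I/I(0))$ satisfies $\partial_t^2v\ge2\omega^2e^{-v}$, with $v=\partial_tv=0$ initially. Integrating twice gives

$$I(t)\ge I(0)\cosh^2\omega t. \tag{4.2}$$

**Trial data on the model.** On the cone or the string core, solve (3.7) with $\psi=0$ and $\partial_t\psi=F(y)G(x)$ at $t=0$. Take $F$ and $G$ compactly supported, with $G$ even.

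For (3.6) the eigenvalues of $Vk$ are $-n\,\partial_t\Phi$, $\partial_t(\psi-n\Phi)$, and $\partial_t\Phi$ with multiplicity $n$. The second of these cancels out of $K$. With $V=a\operatorname{sech}x$ we find, omitting the volume of $S^n$,

$$I=n(n+1)\int(\partial_t\Phi)^2b^n\,d\rho\,dx=\frac1{n(n+1)}\int\langle\partial_t\psi,\mathcal O\,\partial_t\psi\rangle\,dx .$$

The quotient (4.1) equals $\partial_t^2I(0)/2I(0)$, so it may be computed in this gauge. Equation (3.7) reads $\partial_t^2\psi=\partial_x^2\psi+\operatorname{sech}^2x\,(2-\mathcal O)\psi$, and therefore

$$\omega^2=\frac{\int\big[(2-\bar E)\operatorname{sech}^2x\;G^2-(\partial_xG)^2\big]dx}{\int G^2dx},\qquad \bar E=\frac{\langle F,\mathcal O^2F\rangle}{\langle F,\mathcal OF\rangle}. \tag{4.3}$$

On both models $y$ ranges over the whole line, so $\mathcal O$ is essentially self-adjoint on $C_c^\infty$. It has no kernel, since constants are not normalizable. Choose a vector with spectral support close to $E_0$ and approximate it in the graph norm by $F\in C_c^\infty$. This brings $\bar E$ arbitrarily close to $E_0$.

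Next let $G$ approximate $\operatorname{sech}^{\nu_D}x$. Then (4.3) approaches $\nu_D^2$, so we can arrange $\omega>\nu$. On the cone, translating $F$ in $y$ leaves (4.3) unchanged. This gives $N$ such data with disjoint supports.

**Transfer to the true solutions.** The trial data must be corrected to satisfy the momentum constraint on each member of the sequence. Write $\pi=\pi_{AB}dx^Adx^B+\varphi R^2d\Omega_n^2$, where $A,B$ label the $(r,z)$ plane. The constraint is

$$\nabla^A(R^n\pi_{AB})=n\varphi R^{n-1}\partial_BR . \tag{4.4}$$

Near the support of the data $dR\neq0$, and the level curves of $R$ converge to the curves of constant $\rho$. Take $\pi_{AB}$ from the model and add $R^{-n}f\,\bar g_{AB}$. The component of (4.4) along the level curves then prescribes the derivative of $f$ along them.

This prescribed derivative is compactly supported and odd under $z\to-z$, so its integral along each curve vanishes. Hence there is a compactly supported solution $f$, and it tends to zero along the sequence. The other component of (4.4) determines $\varphi$ algebraically.

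The corrected data converge smoothly to the trial data, with supports in a fixed compact set. Since $K$ and $T$ are local, the quotients (4.1) converge, and they eventually exceed $\nu^2$. Data with disjoint supports are orthogonal for both forms in (4.1), so the same bound holds on their span. Inequality (4.2) completes the proof of Theorem 1. ∎

### 4.2 Gravito-statics near the merger

This subsection proves Theorem 2. Constants $C$ are independent of $\epsilon$.

**Approximate solution.** Fix a core $\hat g$ and a small $\rho_0$. By (3.5) and Lemma 1, the tail $t_\epsilon=\epsilon^2\hat g-g_C$ satisfies

$$|t_\epsilon|\le C\alpha_\epsilon\rho^{-s}\quad(C\epsilon\le\rho\le\rho_0),\qquad t_\epsilon/\alpha_\epsilon\to A\rho^{-s}\sigma .$$

In this neck region set

$$g_{\epsilon,m}=g_C+\chi_{\rm in}\,(g_*-g_C)+\chi_{\rm out}\,t_\epsilon .$$

The cutoff $\chi_{\rm in}$ rises from $0$ to $1$ at $\rho\sim\epsilon$, and $\chi_{\rm out}$ falls from $1$ to $0$ at $\rho\sim\rho_0$. Extend the metric inwards by $\epsilon^2\hat g$ and outwards by $g_*+m\,j_\infty$.

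At $m=0$ the Ricci tensor is supported in the neck. It comes from the cutoffs and from cross terms between the two deviations from the cone, so

$$|\mathrm{Ric}(g_{\epsilon,0})|\le C\alpha_\epsilon\,\rho^{\lambda-s-2}. \tag{4.5}$$

**Norms.** Fix $\delta$ with $-s<\delta<\min(\lambda-s,-2)$. We use Hölder norms on balls of radius comparable to $\rho+\epsilon$ near the tip, and of unit radius in the end.

- Sources are measured in $C^{0,1/2}$, relative to the weight $(\rho+\epsilon)^{\delta-2}$ near the tip and $r^{-5}$ in the end.
- Perturbations $h$ are measured in $C^{2,1/2}$, relative to the weight $(\rho+\epsilon)^\delta$ near the tip and $r^{-3}$ in the end. We add to this the source norm of $\nabla^*\nabla h$.

Then (4.5) says that $\|\mathrm{Ric}(g_{\epsilon,0})\|\le C\alpha_\epsilon$. To fix the size of the core we impose one linear condition:

$$\text{the trace of $h$ along the bolt has mean zero.} \tag{4.6}$$

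**Exact solution.** For $g=g_{\epsilon,m}+h$ we solve the Einstein–DeTurck equation $R_{\mu\nu}=\nabla_{(\mu}\xi_{\nu)}$, with reference metric $g_{\epsilon,m}$ [9]. The unknowns are $h$ and $m$. Near infinity $m$ merely rescales $\tau$. We rescale $h_{\tau\tau}$ along with it, so that $m$ enters the equation only on a compact set.

The linearization is

$$\mathcal P(h,m)=\tfrac12\Delta_Lh+m\,D\mathrm{Ric}(j_\infty),$$

where $\Delta_L$ is the Lichnerowicz operator. Appendix B shows that, on the subspace (4.6), $\mathcal P$ has an inverse bounded uniformly in $\epsilon$.

The remaining terms are at least quadratic. Their norm is at most $C\epsilon^\delta\|(h,m)\|^2$, with the corresponding Lipschitz bound. In the end this uses $r^{-6}\le r^{-5}$. Since $\epsilon^\delta\alpha_\epsilon\to0$, the contraction mapping theorem gives a solution with

$$\|h\|+|m|\le C\alpha_\epsilon ,$$

and it depends continuously on $\epsilon$.

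The Bianchi identity gives $\Delta|\xi|^2+\xi\cdot\nabla|\xi|^2=2|\nabla\xi|^2$. Since $\xi$ decays, the maximum principle forces $\xi=0$ [10]. So $g_\epsilon:=g$ is smooth and Ricci-flat, and its symmetry makes it static. The usual iteration of the decay estimate in the end improves $r^{-3}$ to $r^{1-n}$. In the core $|h|\le C\alpha_\epsilon\epsilon^\delta\to0$, so $\epsilon^{-2}g_\epsilon\to\hat g$.

**The limit.** Along subsequences, $(g_\epsilon-g_*)/\alpha_\epsilon$ converges away from the tip to a Jacobi field

$$j=A\,\chi_{\rm out}\,\rho^{-s}\sigma+h_1+m_1j_\infty .$$

Here $h_1=O(\rho^\delta)$, and $h_1$ obeys the linearized gauge condition $Bh_1=0$, where $Bh=\operatorname{div}h-\frac12d\operatorname{tr}h$.

Let $j'$ be one such limit for the hole core, whose amplitude $A'$ is non-zero, and put $J=j'/A'$. For any limit $j$, from either core, the $\rho^{-s}$ terms cancel in $j-AJ$. Case (a) of appendix B then gives $j=AJ$. This proves (3.10).

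Finally, $J$ is not pure gauge. Otherwise, rescaling towards the tip and averaging over $SO(3)$ would give $\rho^{-s}\sigma=\mathcal L_\xi g_C$ with $\xi$ radial. But a radial $\xi$ leaves $a/b$ unchanged on the cone, while $\sigma$ does not. By (N1), $m(J)\ne0$. ∎

## 5. Related work

**Numerical solutions.** The cusp and the logarithmic scaling in $D=10$ were discovered in [5]. Theorem 2 derives the cusp, and shows that under the same assumptions it is absent for $D\ge12$. Reference [5] also finds one more Euclidean negative mode for strings than for black holes, with one string eigenvalue diverging at the merger. This fits a mode bound to the string core. The change of behavior between $D=11$ and $D=12$ found in [6] is consistent with the threshold (3.4).

**Cones.** The exponents $s$, and the idea that they control the approach to the merger, are due to Kol [2, 11]. Exact conical mergers and the large-$D$ geometry appear in [12, 13]. The cores are Böhm's [7], and their phase plane was studied in [14] and, in dimension ten, in [15]. The integrability of the $S^2\times S^8$ equations, which lies behind our $D=11$ formulae, was found by Dancer and Wang [16].

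**Methods.** The master field is an analogue of the one used for perturbations of vacuum bubbles [17]. The instability of $dS_p\times S^q$ was studied in [18]. The growth criterion is that of [8], which builds on [19]. The gluing scheme follows the standard pattern for desingularizing Einstein metrics, as in [20].

## 6. Summary and open questions

### 6.1 Results

- For $D\le9$ the tachyons of the cone are real-time instabilities of both phases. Their number grows without bound near the merger, and their rates have the explicit lower bound (3.9).
- In $D=10$ the cone has no tachyon, but strings which approach the string core are still unstable.
- In $D=11$ the string core has an exactly marginal bound state.
- For a non-degenerate critical solution, the branches form a cusp in $D=10$ and join without a kink for $D\ge12$.

### 6.2 Open questions

- Verify (N1) and (N2) for the actual merger solution.
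- Determine the shape of the string branch in $D=11$, which depends on the next order.
- Decide whether the full solutions near the merger are stable for $D\ge12$. Lemma 2 concerns only the master field on the cores.
- Compute $\nu_{10}$, and follow the instabilities into the non-linear regime.

## A. The master equation

Perturb (2.1) to

$$(1+2\Xi)\,d\rho^2+a^2(1+2\Psi)\,\gamma+b^2(1+2\Phi)\,d\Omega_n^2 ,$$

and write $H_a=a'/a$ and $H_b=b'/b$. Let $i,j$ be indices along $\gamma$.

The trace-free $ij$ equation says that $\nabla_i\nabla_j(\Xi+n\Phi)$ is pure trace. It is solved by $\Xi=-n\Phi$. The Codazzi equation on the surfaces of constant $\rho$ is

$$\partial_i\big[\Psi'-H_a\Xi+n(\Phi'-H_b\Xi)-n(H_a-H_b)\Phi\big]=0 .$$

With $\psi=\Psi+n\Phi$, it is solved by $\psi'=-n(n+1)H_b\Phi$. These two relations give (3.6). For spherical harmonics with $\ell\ge2$ both are also necessary.

The Gauss equation is

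$$4(H_a+nH_b)(\Psi'-H_a\Xi)+2n\big(2H_a+(n-1)H_b\big)(\Phi'-H_b\Xi)=-\frac{2\Box_\gamma\psi+4\Psi}{a^2}-\frac{2n(n-1)}{b^2}\Phi .$$

The background satisfies

$$2H_a^2+4nH_aH_b+n(n-1)H_b^2=\frac2{a^2}+\frac{n(n-1)}{b^2},\qquad H_b'+(2H_a+nH_b)H_b=\frac{n-1}{b^2}.$$

Using these and eliminating $\Xi$, $\Psi$ and $\Phi$, we obtain

$$\psi''+\Big(nH_b-2\frac{H_b'}{H_b}\Big)\psi'+\frac{(\Box_\gamma+2)\psi}{a^2}=0,$$

which is (3.7).

Two components of the linearized Einstein tensor remain: $G_1$, along $\gamma$, and $G_2$, along $S^n$. The Bianchi identities give $\partial_iG_1=0$ and $2H_aG_1+nH_bG_2=0$. So both vanish when $\psi$ has compact support in $x$ at each time.

## B. The uniform inverse

**Index.** For fixed $\epsilon$, the operator $\nabla^*\nabla$ is an isomorphism between our spaces. This follows from the maximum principle, since $r^{-3}$ is superharmonic in the end for $n\ge7$. The curvature terms of $\Delta_L$ are compact. We have added one unknown $m$ and one condition (4.6), so $\mathcal P$ has index zero. It therefore suffices to prove

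$$\|h\|+|m|\le C\|\mathcal P(h,m)\|.$$

**A vanishing principle.** On $g_*$, the cone or a core, suppose that a tensor $S$ satisfies $\nabla^*\nabla S=0$, decays at infinity, and is $O(\rho^{-5})$ at the tip if there is one. Then $S=0$. Indeed $|S|$ is subharmonic, and $\rho^{-6}$ is superharmonic near the tip, so the maximum principle applies.

**Reduction to three limits.** Suppose that the estimate fails along a sequence $\epsilon\to0$. By Schauder estimates we may normalize the weighted supremum of $h$, plus $|m|$, to one, with $\mathcal P(h,m)\to0$. The barrier $r^{-3}$ prevents the supremum from escaping into the end. After rescaling we obtain one of the following.

- (a) A non-zero solution of $\mathcal P(h,m)=0$ on $g_*$, with $h=O(\rho^\delta)$ at the tip and $h=O(r^{-3})$ at infinity.
- (b) A non-zero solution of $\Delta_Lh=0$ on the core, with $h=O(\rho^\delta)$ at infinity, obeying (4.6).
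- (c) A non-zero solution of $\Delta_Lh=0$ on the cone, with $|h|\le\rho^\delta$ everywhere.

In each case the Bianchi identity gives $\nabla^*\nabla Bh=0$. Since $\delta-1>-5$, the vanishing principle gives $Bh=0$. Thus $h$, or $h+mj_\infty$ in case (a), solves the linearized vacuum equations.

If moreover $h=\mathcal L_\xi g$, then $Bh=0$ implies $\nabla^*\nabla\xi=0$. So it is enough to show that $h$ is pure gauge with a decaying $\xi$, for then $\xi=0$ by the vanishing principle.

**Case (a).** By (N2), $h+mj_\infty$ is pure gauge. Hence $m=0$ and $h=0$.

**Cases (b) and (c).** By $\mathcal G$-invariance, $h$ decomposes into scalar-derived harmonics $Y=P_\ell(\cos\theta)$ on $S^2$, with $\ell$ even. Each component satisfies the same equation and the same bounds.

*Components with $\ell\ge2$.* Write the trace-free part of $h_{ij}$ as that of $2a^2f_1\nabla_i\nabla_jY$, and write $h_{\rho i}=f_2\nabla_iY$. Both are removed by the gauge vector

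$$\xi^i=f_1\nabla^iY,\qquad \xi^\rho=(f_2-a^2f_1')\,Y .$$

This vector is $O(\rho^{1+\delta})$, so it decays at infinity, and on a core it is bounded at the bolt. What remains has the form (3.6), with $\psi=O(\rho^\delta)$ and

$$(w\dot\psi)^{\displaystyle\cdot}=\big(\ell(\ell+1)-2\big)\,w\psi .$$

On the cone one exponent of this equation is positive and the other is below $-(n+1)$. The bound on $\psi$ then forces $\psi=0$.

On a core, $\psi$ is bounded at the bolt. The exponents there are $\ell+2$ and $1-\ell$ for the string, and $0$ and $-(n+1)$ for the hole. In both cases $w\psi\dot\psi\to0$ at the bolt. This quantity is non-decreasing, so $\psi^2$ is non-decreasing, and decay forces $\psi=0$.

The component is therefore $\mathcal L_\xi g$. The bolt has codimension at least three, so a bounded harmonic $\xi$ extends across it, and $\xi=0$.

*The component with $\ell=0$.* This is a perturbation within the ansatz (2.1), up to a change of $\rho$.

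On a core, a regular solution of the linearization of (3.1) is determined by the change in the bolt radius. That change vanishes by (4.6), so $h$ is a radial gauge transformation.

On the cone, the gauge-invariant quantity $\delta\zeta=\Psi-\Phi$ obeys an Euler equation whose exponents are minus the roots of $p$. Neither equals $\delta$, so the bound forces $\delta\zeta=0$. The radial vector $\rho\Phi\,\partial_\rho$ then removes $\Psi$ and $\Phi$, and the Gauss equation shows that it removes $\Xi$ as well.

In both cases $\xi^\rho=\Phi b/b'=O(\rho^{1+\delta})$, so $\xi=0$.

All three limits vanish. This contradiction proves the estimate.
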